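\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\overline{\mathcal V}}
\newcommand{\GIT}{\overline{\mathcal M}^{\rm GIT}_{(n,d)}}
\newcommand{\BB}{\overline{\mathcal M}^{\rm BB}_{(n,d)}}
\newcommand{\gr}{\mathrm{Gr}}
\newcommand{\isom}{\simeq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\begin{document}

\title{Indeterminacy of period map and rational integrals for hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

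\begin{abstract}
We give a short proof of Park's theorem on the period map from the GIT moduli space of degree $d$ hypersurfaces in $\P^n$ to the Baily--Borel compactification of its image. The theorem says that this map is regular precisely at the nodal hypersurfaces for even $n$, and precisely at those whose singularities are suspensions of slc surface singularities for odd $n$. We detect regularity by the growth of the integrals of rational forms with a pole of order $\lfloor n/2\rfloor$ along the hypersurface. The argument treats isolated and non-isolated singularities together, and it includes quartic surfaces and cubic fourfolds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Smooth hypersurfaces of degree $d$ in $\P^n$ give rise to two projective varieties. One is the GIT moduli space $\GIT$. The other is the Baily--Borel compactification $\BB$, due to Bakker, Filipazzi, Mauri, and Tsimerman \cite{BFMT25}, of the period image of $H^{n-1}_{\rm prim}(X,\Z)$. Taking periods defines rational maps
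$$
\overline\Phi:\P|\O_{\P^n}(d)|\dashrightarrow\BB
\quad\text{and}\quad
\overline{\mathcal P}:\GIT\dashrightarrow\BB.
$$

The indeterminacy locus of $\overline{\mathcal P}$ was first understood in cases where the period domain is Hermitian symmetric. Laza \cite{Laza10} found it for cubic fourfolds. For quartic surfaces, a prediction of Laza and O'Grady \cite{LOG18} was confirmed by Ascher, DeVleming, and Liu \cite{ADL23}. Park \cite{Park26} recently settled all dimensions and degrees. The purpose of this paper is to give a simpler proof of that result.

\begin{thm}[{Park \cite[Theorem 1.1]{Park26}}]\label{thm:main}
Assume $n\ge2$, $d\ge3$, and $(n,d)\ne(3,3)$. For a hypersurface $X\subset\P^n$ of degree $d$, the following are equivalent:
\begin{enumerate}
\item $X$ is GIT semistable and $\overline{\mathcal P}$ is regular at its image in $\GIT$;
\item $\overline\Phi$ is regular at $[X]$;
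\item either $n$ is even and every singularity of $X$ is a node, or $n$ is odd and every singularity of $X$ is a suspension of a semi-log canonical surface singularity.
\end{enumerate}
\end{thm}

The suspension in $(\C^n,0)$ of a surface germ $\{h=0\}\subset(\C^3,0)$ is the germ $\{u_1^2+\dots+u_{n-3}^2+h=0\}$, taken up to analytic isomorphism. We call a germ \emph{mild} if it is smooth or is allowed in (3), and we call $X$ mild if all of its germs are.

The proof in \cite{Park26} obtains the regularity at mild hypersurfaces from base change and inversion of adjunction for higher Du Bois singularities. For the converse, it compares Griffiths and GIT heights, computes the height of a pencil with isolated singularities from the Hodge numbers of Milnor fibers, and reduces to isolated singularities by an analysis that depends on $n$ and $d$. That reduction excludes $(n,d)=(3,4)$ and $(5,3)$, for which \cite{ADL23} and \cite{Laza10} are invoked. We use none of these steps.

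Instead, we set $m=\lfloor n/2\rfloor$ and follow the cohomology class of a rational form $\omega=A\Omega/Q^m$ as the smooth hypersurface $\{Q=0\}$ tends to $X$. There are three steps.
\begin{itemize}
\item If $X$ is mild, a dimension count identifies the first $m$ steps of every limiting Hodge filtration with those of $H^n(\P^n\sm X)$. Hence $\overline\Phi$ is regular at $[X]$, and $\omega$ has no pole over $[X]$ in Deligne's canonical extension (Section \ref{sec:extend}).
\item Non-mild hypersurfaces occur in codimension at least two. Semipositivity and the negativity lemma then show that $\omega$ has no pole over \emph{any} point where $\overline\Phi$ is regular (Section \ref{sec:criterion}).
\item Near a non-mild point, an explicit smoothing of $X$ becomes an affine quadric after rescaling. The period of $\omega$ on a tube around its vanishing sphere is unbounded, so $\omega$ has a pole (Section \ref{sec:quadric}).
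\end{itemize}
The last step takes place in a neighborhood of one point. This is why the rest of the singular locus, and its dimension, play no role.

Apart from \cite{BFMT25}, which defines the target, and standard facts on degenerations and singularities, we rely on two theorems. They are the Fujita--Kawamata semipositivity theorem, and the extension to singular hypersurfaces of Griffiths' description of the Hodge filtration by the Jacobian ring \cite{DSW09}. The latter rests on Saito's theory \cite{Saito93}, but we only need its statement.

Several ideas come from \cite{Park26}: testing regularity by the Griffiths bundle on contracted curves, using duality to keep only half of the Hodge filtration, the bound on the minimal exponent of a mild germ, and sorting the other germs by corank and weights. The negativity lemma is also used there, for the Griffiths line bundle. Other precedents are noted where they arise. We do not reprove the results of \cite{Park26} on heights or on the BBH compactification.

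We work over $\C$, and cohomology has complex coefficients unless indicated otherwise. Hypersurfaces may be reducible or nonreduced.

\section{Preliminaries}

\subsection{Canonical extension and Baily--Borel compactification}

Let $R=\C[x_0,\dots,x_n]$ and $B=R_d\sm\{0\}$. For $Q\in B$, write $X_Q=\{Q=0\}\subset\P^n$ and $U_Q=\P^n\sm X_Q$. Let $S\subset B$ be the open set where $X_Q$ is smooth. We regard $\overline\Phi$ also as a rational map on $B$.

For $Q\in S$, the residue map is an isomorphism $H^n(U_Q)\isom H^{n-1}_{\rm prim}(X_Q)(-1)$. These spaces thus form a polarized variation of Hodge structures of weight $n+1$, with Hodge filtration
$$
\mathcal V=F^1\supset\dots\supset F^n\supset F^{n+1}=0.
$$
By resolution of singularities and \cite[Theorem 17]{Kawamata81}, we can fix a smooth projective variety $\overline T$, an open subset $T\subset\overline T$, and a projective generically finite surjection
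$$
\mu:T\to B,
$$
such that $\overline T\sm\mu^{-1}(S)$ is a simple normal crossing divisor along which $\mu^*\mathcal V$ has unipotent monodromy. Let $\V$ be the canonical extension of $\mu^*\mathcal V$ to $\overline T$.

We use the following standard facts; see \cite{Deligne70} and \cite[Chapter 11]{PS08}. For unipotent monodromy, canonical extension is an exact functor that commutes with duals, tensor operations, and pullback to disks. In particular, single-valued flat sections extend holomorphically. The Hodge filtration extends to subbundles $F^p\subset\V$, and the polarization gives
\begin{equation}\label{eqn:duality}
\V^\vee\isom\V,\qquad(\V/F^p)^\vee\isom F^{n+2-p}.
\end{equation}
For a projective family over a disk that is smooth away from $0$, the fiber at $0$ of the canonical extension carries the limiting mixed Hodge structure. The specialization map from the cohomology of the special fiber to this limit is a morphism of mixed Hodge structures. (The special fiber may be arbitrary, since the map factors through the special fiber of a semistable model.)

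The \emph{Griffiths bundle} on $\overline T$ is $\G=\bigotimes_{p=2}^n\det F^p$.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{BFMT25}}]\label{thm:BB}
The variety $\BB$ is projective, $\overline\Phi\circ\mu$ extends to a morphism $\Psi:\overline T\to\BB$, and some positive power of $\G$ is the pullback by $\Psi$ of an ample line bundle.
\end{thm}

\begin{lem}\label{lem:curves}
The map $\overline\Phi$ is regular at $P\in B$ if and only if $\G$ has degree zero on every irreducible curve in $\mu^{-1}(P)$.
\end{lem}

\begin{proof}
The closure $\Gamma\subset B\times\BB$ of the graph of $\overline\Phi$ is the image of $T$ under $(\mu,\Psi)$. Its fiber over $P$ is $\Psi(\mu^{-1}(P))$. By Theorem \ref{thm:BB}, this set is finite exactly when the degree condition holds. Since $\Gamma\to B$ is proper and birational and $B$ is smooth, Zariski's main theorem shows that the fiber is finite exactly when $\Gamma\to B$ is an isomorphism near $P$.
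\end{proof}

\subsection{Rational integrals and minimal exponents}

From now on, $m=\lfloor n/2\rfloor$. The hypotheses of Theorem \ref{thm:main} give $md-n-1\ge0$; this is where $(n,d)=(3,3)$ is excluded. Let
$$
\Omega=\sum_{i=0}^n(-1)^ix_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_n.
$$
For $A\in R_{md-n-1}$ and $Q\in S$, the class
$$
\omega_A(Q)=\left[A\Omega/Q^m\right]\in H^n(U_Q)
$$
lies in $F^{n-m+1}$ by Griffiths \cite{Griffiths69}. It depends algebraically on $Q$. By the regularity of the Gauss--Manin connection \cite{Deligne70}, it therefore pulls back to a rational section of $\V$, which we also denote by $\omega_A$.

The \emph{minimal exponent} $\wt\alpha(f)$ of a hypersurface germ $\{f=0\}$ is the smallest root of $b_f(-s)/(1-s)$, where $b_f$ is the Bernstein--Sato polynomial. It is $+\infty$ for a smooth germ and $n/2$ for a node in $\C^n$. We have $\min\{\wt\alpha(f),1\}=\lct(f)$ by \cite[Theorem 10.6]{Kollar97}, and $\wt\alpha(u^2+f)=\frac12+\wt\alpha(f)$ for a new variable $u$ by \cite{Saito94}. Moreover, a surface germ $\{h=0\}\subset(\C^3,0)$ is semi-log canonical (slc) if and only if $\lct(h)=1$, by \cite[Theorem 4.9]{Kollar13}. It follows that
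\begin{equation}\label{eqn:mild}
\text{a mild germ $\{f=0\}\subset(\C^n,0)$ is reduced and satisfies $\wt\alpha(f)\ge m$.}
\end{equation}

Let $J_Q\subset R$ be the ideal generated by the partial derivatives of $Q$.

\begin{thm}[{\cite[Theorem 2.2]{DSW09}}]\label{thm:Jacobian}
Let $k\ge1$ be an integer. If $X_Q$ is reduced and has minimal exponent at least $k$ at every point, then
$$
\gr_F^{n+1-k}H^n(U_Q)\isom(R/J_Q)_{kd-n-1}.
$$
\end{thm}

\section{Extendability of period map for mild singularities}\label{sec:extend}

In this section, we prove the implication (3)$\Rightarrow$(2) of Theorem \ref{thm:main}, together with a complement that is needed for the converse.

\begin{thm}\label{thm:extend}
If $X_P$ is mild, then $\overline\Phi$ is regular at $P$, and every $\omega_A$ is regular along $\mu^{-1}(P)$.
\end{thm}

We begin with a topological lemma. For reduced $X_P$, it is dual to the injectivity of specialization in the middle degree, proved by Maxim, P\u aunescu, and Tib\u ar \cite{MPT22} using perverse sheaves. We deduce it from the Morse-theoretic argument of Andreotti and Frankel \cite{AF59}.

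\begin{lem}\label{lem:surjective}
For every $P\in B$, there are a compact deformation retract $K\subset U_P$ and an analytic neighborhood $N\subset B$ of $P$ with the following property. For all $Q\in N$, we have $K\subset U_Q$, and the restriction map
$$
r_Q:H^n(U_Q)\to H^n(K)=H^n(U_P)
$$
is surjective.
\end{lem}

\begin{proof}
Consider the function $\rho_Q=|Q(x)|^2/\|x\|^{2d}$ on $\P^n$. Being real algebraic, $\rho_P$ has finitely many critical values. Choose $\epsilon>0$ smaller than all the positive ones, and put $K_Q=\{\rho_Q\ge\epsilon\}$. The gradient flow retracts $U_P$ onto $K:=K_P$.

For $Q$ near $P$, the number $\epsilon$ is a regular value of $\rho_Q$, and an isotopy supported in $\{\rho_P\ge\epsilon/2\}\subset U_Q$ carries $K$ to $K_Q$. The function $-\log\rho_Q$ is an exhaustion of $U_Q$ with $K_Q$ as a regular sublevel set. It is strictly plurisubharmonic, as its Levi form is a positive multiple of the Fubini--Study metric. After a small perturbation, its critical points outside $K_Q$ are therefore nondegenerate of index at most $n$. Thus $U_Q$ is obtained from $K_Q$, up to homotopy, by attaching cells of dimension at most $n$. Hence $H^{n+1}(U_Q,K)=H^{n+1}(U_Q,K_Q)=0$.
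\end{proof}

The isomorphism \eqref{eqn:iso} below is a case of the cohomological insignificance of higher Du Bois singularities; see \cite{KL20, AK25, Park25}. In our setting, it follows from the lemma by counting dimensions.

\begin{proof}[Proof of Theorem \ref{thm:extend}]
The maps $r_Q$ define a surjection from the local system of $\mathcal V$ on $N\cap S$ to the constant local system with fiber $H^n(U_P)$. Passing to canonical extensions gives a surjection of vector bundles
$$
r:\V|_{\mu^{-1}(N)}\to H^n(U_P)\otimes\O_{\mu^{-1}(N)}.
$$

Let $\tau\in\mu^{-1}(P)$, and choose a disk in $T$ centered at $\tau$ whose other points lie over $S$. It gives a one-parameter smoothing of $X_P$, and hence a limiting mixed Hodge structure on the fiber $\V_\tau$. By Poincar\'e duality, $r_Q$ is the transpose of the specialization map $H^n_c(U_P)\to H^n_c(U_Q)$. That map is induced by the specialization $H^{n-1}(X_P)\to H^{n-1}(X_Q)$, because
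$$
H^n_c(U_Q)=H^n(\P^n,X_Q)=\operatorname{coker}\left[H^{n-1}(\P^n)\to H^{n-1}(X_Q)\right]
$$
for every $Q\in B$. So $r_\tau:\V_\tau\to H^n(U_P)$ is a surjective morphism of mixed Hodge structures. By strictness, it maps $F^p_\tau$ onto $F^pH^n(U_P)$ for all $p$.

Now let $p\ge n-m+1$, and let $Q\in S$ be general. By \eqref{eqn:mild}, Theorem \ref{thm:Jacobian} applies to both $P$ and $Q$ for $k\le m$. The dimension of each graded piece of $R/J_Q$ is upper semicontinuous in $Q$, so
$$
\dim F^pH^n(U_P)=\sum_{k=1}^{n+1-p}\dim(R/J_P)_{kd-n-1}\ge\sum_{k=1}^{n+1-p}\dim(R/J_Q)_{kd-n-1}=\rk F^p.
$$
Consequently,
\begin{equation}\label{eqn:iso}
r_\tau:F^p_\tau\xrightarrow{\ \sim\ }F^pH^n(U_P)\quad\text{for all $\tau\in\mu^{-1}(P)$ and $p\ge n-m+1$.}
\end{equation}

Let $C\subset\mu^{-1}(P)$ be an irreducible curve. By \eqref{eqn:iso}, the bundle $F^p|_C$ is trivial for $p\ge n-m+1$. By \eqref{eqn:duality}, we have $\deg_C\V=0$ and $\deg_CF^p=\deg_CF^{n+2-p}$. For every $p$, one of $p$ and $n+2-p$ is at least $n-m+1$. Hence $\deg_C\G=0$, and $\overline\Phi$ is regular at $P$ by Lemma \ref{lem:curves}.

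Finally, \eqref{eqn:iso} shows that $r$ embeds $F^{n-m+1}$ as a subbundle of $H^n(U_P)\otimes\O$ near $\mu^{-1}(P)$. The coordinates of $r(\omega_A)$ are the integrals of $A\Omega/Q^m$ over fixed cycles in $K$, and these are holomorphic functions of $Q\in N$. Therefore $\omega_A$ is regular along $\mu^{-1}(P)$.
\end{proof}

\section{Criterion for indeterminacy: Poles of rational integrals}\label{sec:criterion}

The second conclusion of Theorem \ref{thm:extend} propagates to the whole domain of definition of the period map.

\begin{thm}\label{thm:Hartogs}
If $\overline\Phi$ is regular at $P\in B$, then every $\omega_A$ is regular along $\mu^{-1}(P)$.
\end{thm}

We use the Fujita--Kawamata semipositivity theorem in the following form (see \cite{Kawamata81} and \cite[Theorem 3]{FFS14}). Given a polarized variation of Hodge structures on the complement of a normal crossing divisor in a smooth projective variety, with unipotent local monodromy, the smallest nonzero Hodge subbundle of its canonical extension is nef. We apply this to exterior powers, as is customary in the study of $\G$ itself; compare \cite[Section 1.1]{BFMT25}.

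\begin{lem}\label{lem:nef}
The vector bundle $\G\otimes\V$ on $\overline T$ is nef.
\end{lem}

\begin{proof}
Let $1\le p\le n$ and $\ell=\rk F^{p+1}$. The smallest nonzero Hodge subbundle of $\bigwedge^\ell\V$ is $\det F^{p+1}$. If $F^p\ne F^{p+1}$, that of $\bigwedge^{\ell+1}\V$ is $\det F^{p+1}\otimes(F^p/F^{p+1})$. All of these bundles are thus nef. Since $\G=\bigotimes_{j=1}^n\det F^{j+1}$, each $\G\otimes(F^p/F^{p+1})$ is nef, and so is their iterated extension $\G\otimes\V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hartogs}]
Let $\Sigma\subset B$ be the locus of hypersurfaces having a singularity other than a node. At a given point of $\P^n$, every $2$-jet comes from $R_d$, so the vanishing of the value, the gradient, and the Hessian determinant has codimension $n+2$. Hence $\Sigma$ has codimension at least two. Nodes are mild for either parity of $n$, so $\omega_A$ is regular over $B\sm\Sigma$ by Theorem \ref{thm:extend}.

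Let $W\subset B$ be the domain of definition of $\overline\Phi$. We may assume $\omega_A\ne0$. By resolving the rational section of the projectivization of $\V$ given by $\omega_A$, we find a projective birational morphism $\nu:T'\to\mu^{-1}(W)$, with $T'$ smooth, such that $\nu^*\omega_A$ is a rational section of a line subbundle $L\subset\nu^*\V$. Let $Z$ be its divisor, so that $L=\O_{T'}(Z)$. It suffices to prove that $Z$ is effective.

Let $T'\xrightarrow{\pi}W'\to W$ be the Stein factorization of $\mu\circ\nu$. Here $\pi$ is birational, and $W'$ is normal and finite over $W$. The components of $Z$ with negative coefficient lie over $\Sigma$, so they are $\pi$-exceptional. Thus $\pi_*Z$ is effective.

By \eqref{eqn:duality}, the line bundle $\nu^*\G\otimes L^{-1}$ is a quotient of $\nu^*(\G\otimes\V)$. By Lemma \ref{lem:nef}, it has nonnegative degree on every curve contracted by $\pi$. On such a curve, $\nu^*\G$ has degree zero by Lemma \ref{lem:curves}. Thus $-Z$ is $\pi$-nef.

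The negativity lemma \cite[Lemma 3.39]{KM98} says that these two properties of $Z$ imply that $Z$ is effective.
\end{proof}

\section{Reduction to a quadric}\label{sec:quadric}

We now produce a pole over every hypersurface that is not mild.

\begin{thm}\label{thm:pole}
If $X_P$ is not mild, then some $\omega_A$ is not regular along $\mu^{-1}(P)$.
\end{thm}

The proof adapts the classical rescaling of integrals over vanishing cycles; see \cite[Volume II]{AGV}. The weights are supplied by the next lemma, which is a form of the known classification of slc surfaces in $\C^3$; compare \cite{LR12, Shibata20} and \cite[Section 7]{Park26}.

\begin{lem}\label{lem:weights}
Suppose that $\{f=0\}\subset(\C^n,0)$ is not mild. Then there are local coordinates $z=(u_1,\dots,u_{n-c},y_1,\dots,y_c)$ with $c\ge1$, rational weights $w(u_i)=\frac12$ and $w(y_j)=w_j\in(0,\frac12)$, and a nondegenerate quadratic form $q(y_1,\dots,y_c)$ such that:
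\begin{enumerate}
\item[(a)] $f=\sum u_i^2+g(y)$, where every monomial of $g$ has weight greater than $1$;
\item[(b)] the sum $|w|$ of the weights of all $n$ coordinates is less than $m$;
\item[(c)] every monomial of $q$ has weight less than $4\min_jw_j$.
\end{enumerate}
\end{lem}

\begin{proof}
By the splitting lemma, $f=\sum u_i^2+g(y)$, where $c\ge1$ is the corank of the Hessian and $g$ vanishes to order at least $3$. Write $g_k$ for the part of $g$ of degree $k$. If $n$ is even or $c\ge4$, the first row of the table below has the required properties. So assume that $n$ is odd and $c\le3$. Then $f$ is the suspension of
$$
h=u_1^2+\dots+u_{3-c}^2+g(y),
$$
and the surface germ $\{h=0\}$ is not slc.

We use the following standard test; compare \cite[Section 8]{Kollar97}.

\smallskip
\noindent
$(*)$ \emph{Give the coordinates of $\C^3$ positive rational weights with sum $\sigma\ge1$. If the initial form $h_{\rm in}$ of $h$ has weight $1$ and defines a reduced normal crossing divisor away from the origin, then $\{h=0\}$ is slc.}
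\smallskip

\noindent
Indeed, for $0<\beta<1$, the function $|h_{\rm in}|^{-2\beta}$ is locally integrable away from the origin. Its integrals over successive weighted dyadic shells form a geometric series with ratio $2^{-2(\sigma-\beta)}<1$. Hence $\lct(h_{\rm in})=1$. Since $h$ specializes to $h_{\rm in}$ under rescaling, semicontinuity \cite{DK01} gives $\lct(h)=1$.

If $c=1$, then $(*)$ applies with all weights $\frac12$ and $h_{\rm in}=u_1^2+u_2^2$, a contradiction. Two cases remain.

\smallskip
\textbf{Case 1.} $c=3$. By $(*)$ with all weights $\frac13$, the form $g_3$ does not define a plane cubic with at worst nodes. So $g_3$ is zero or has a singular point that is not a node. Moving such a point to $[0:0:1]$ and making a linear change of $y_1,y_2$, we may assume that $g_3$ is a linear combination of $y_1^2y_3$ and monomials in $y_1,y_2$.

\smallskip
\textbf{Case 2.} $c=2$. Give $y_1,y_2$ positive rational weights with sum at least $\frac12$, and suppose that the initial form $g_{\rm in}$ has weight $1$. Then $g_{\rm in}$ has a factor of multiplicity at least $3$. Otherwise, since the reduced curve $\{g_{\rm in}=0\}$ is smooth away from the origin, the only singularities of $u_1^2+g_{\rm in}$ away from the origin would have the form $u_1^2+v^2$, and $(*)$ would apply.

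If $g_3=0$, we use the weights $(\frac14,\frac14)$. After a linear change of coordinates, we find that $y_1^3$ divides $g_4$, which may be zero.

If $g_3\ne0$, then Weierstrass preparation and a change of coordinates give
$$
g=(\text{unit})\cdot\left(y_1^3+a(y_2)y_1+b(y_2)\right).
$$
Let $\kappa=\min\{\frac12\ord a,\frac13\ord b\}$. If $\kappa\le2$, we use the weights $(\frac13,\frac1{3\kappa})$. Up to a scalar, $g_{\rm in}$ is then a monic cubic in $y_1$ with no quadratic term, and it differs from $y_1^3$. Such a cubic has no triple factor, a contradiction. Hence $\ord a\ge5$ and $\ord b\ge7$.

\smallskip
In these coordinates, we choose the weights and $q$ as follows.
$$
\begin{array}{l|c|c|c}
 & (w_1,\dots,w_c) & q & \frac n2-|w|\\[2pt] \hline
n\text{ even, or }c\ge4 & (0.35,\dots,0.35) & \sum y_j^2 & 0.15\,c\\
n\text{ odd},\ c=3 & (0.38,\ 0.34,\ 0.26) & \sum y_j^2 & 0.52\\
n\text{ odd},\ c=2,\ g_3=0 & (0.27,\ 0.21) & y_1y_2 & 0.52\\
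n\text{ odd},\ c=2,\ g_3\ne0 & (0.34,\ 0.15) & y_1y_2 & 0.51
\end{array}
$$
(The last three rows are small perturbations of the weights of Arnold's singularities $Q_{10}$, $Z_{11}$, and $E_{12}$.) In each row, every monomial that can occur in $g$ has weight at least $1.02$, which gives (a). The last column is positive, and exceeds $\frac12$ when $n$ is odd, which gives (b). Condition (c) amounts to the inequalities $0.70<1.40$, $0.76<1.04$, $0.48<0.84$, and $0.49<0.60$.
\end{proof}

\begin{lem}\label{lem:sphere}
Let $\theta$ be a nondegenerate quadratic form on $\C^n$. There is a compact $n$-cycle $\gamma\subset\{\theta\ne1\}$ such that
$$
\int_\gamma\frac{dz_1\wedge\dots\wedge dz_n}{(\theta-1)^m}\ne0.
$$
\end{lem}

\begin{proof}
We may assume $\theta=\sum z_i^2$. Let $\mathbb S\subset\R^n$ be the unit sphere, and let $\gamma=\{\sqrt s\,\xi\mid\xi\in\mathbb S,\ |s-1|=\frac12\}$, using the principal square root. In polar coordinates, the integral is, up to sign,
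$$
\frac{\operatorname{vol}(\mathbb S)}2\oint_{|s-1|=\frac12}\frac{s^{n/2-1}\,ds}{(s-1)^m}=\pi\sqrt{-1}\,\operatorname{vol}(\mathbb S)\binom{n/2-1}{m-1}.
$$
The binomial coefficient is positive because $m\le n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pole}]
Choose homogeneous coordinates in which $[1:0:\dots:0]$ is a non-mild point of $X_P$. Put $f=P(1,x_1,\dots,x_n)$ and $A=x_0^{md-n-1}$. Apply Lemma \ref{lem:weights} to $f$, and let $e>0$ be a common denominator of the weights. Define
$$
\lambda_t(z)=\left(t^{e\,w(z_1)}z_1,\dots,t^{e\,w(z_n)}z_n\right),\qquad\theta=\sum u_i^2+q(y).
$$

\smallskip
\noindent
\textit{Step 1.} A smoothing of $X_P$.
\smallskip

Write $q=\sum q_{jk}y_jy_k$. Let $p_{jk}$ be the Taylor polynomial of order $3$ of the function $y_jy_k$ in the affine coordinates $x_1,\dots,x_n$. Set
$$
f_t=f+\sum q_{jk}\,t^{e(1-w_j-w_k)}p_{jk}-t^e+t^{e+1}\eta,
$$
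where the polynomial $\eta(x_1,\dots,x_n)$ is determined by requiring $f_1=1+x_1^d+\dots+x_n^d$. Since $d\ge3$, the polynomial $f_t$ has degree at most $d$. Let $P_t\in R_d$ be its homogenization. All the exponents of $t$ are positive integers, so $P_0=P$. As $P_1\in S$, we have $P_t\in S$ for all but finitely many $t$.

We claim that
\begin{equation}\label{eqn:limit}
t^{-e}f_t(\lambda_t(z))\longrightarrow\theta(z)-1\quad\text{as $t\to0$,}
\end{equation}
uniformly on compact subsets of $\C^n$. By (a), the term $f$ contributes $\sum u_i^2$ to the limit. The difference $p_{jk}-y_jy_k$ vanishes to order at least $4$, so its monomials in $z$ have weight at least $4\min_iw_i$. By (c), this exceeds $w_j+w_k$ whenever $q_{jk}\ne0$. Hence the second term contributes $q(y)$. The last two terms contribute $-1$ and $0$.

\smallskip
\noindent
\textit{Step 2.} An unbounded period.
\smallskip

Take $\gamma$ from Lemma \ref{lem:sphere}. For small $t\ne0$, the cycle $\gamma_t=\lambda_t(\gamma)$ lies in the domain of the coordinates $z$, and it avoids $X_{P_t}$ by \eqref{eqn:limit}. Write $dx_1\wedge\dots\wedge dx_n=\delta(z)\,dz$, where $dz=dz_1\wedge\dots\wedge dz_n$ and $\delta(0)\ne0$. Then
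$$
\int_{\gamma_t}\omega_A(P_t)=\int_{\gamma_t}\frac{\delta(z)\,dz}{f_t^m}=t^{e(|w|-m)}\left(\delta(0)\int_\gamma\frac{dz}{(\theta-1)^m}+o(1)\right).
$$
By (b), this is unbounded as $t\to0$.

Since $\mu$ is proper and surjective, the arc $t\mapsto P_t$ lifts, after a finite base change, to a map $\iota:\Delta\to T$ from a disk with $\iota(0)\in\mu^{-1}(P)$. The cycles $\gamma_t$ define a single-valued flat section of $\iota^*\V^\vee$ on the punctured disk, and this section extends holomorphically to $\Delta$. If $\omega_A$ were regular at $\iota(0)$, its pairing with this section would be bounded near $0$. Therefore $\omega_A$ is not regular at $\iota(0)$.
\end{proof}

\section{Proof of the main theorem}

It remains to combine the three steps and to pass to the GIT quotient.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:extend} gives (3)$\Rightarrow$(2). Theorems \ref{thm:Hartogs} and \ref{thm:pole} give (2)$\Rightarrow$(3). On the semistable locus, $\overline\Phi$ is the composite of the quotient morphism and $\overline{\mathcal P}$, so (1)$\Rightarrow$(2).

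For (2)$\Rightarrow$(1), embed $\BB$ in some $\P^M$ and write $\overline\Phi=[\phi_0:\dots:\phi_M]$, where the $\phi_i$ are homogeneous polynomials on $R_d$ of the same degree and without a common factor. Their common zero set is the indeterminacy locus of $\overline\Phi$. This locus contains the non-mild hypersurface $\{x_0^d=0\}$, so the degree is positive.

The tuple $(\phi_i)$ is unique up to a scalar, and $\overline\Phi$ is invariant under $SL(n+1)$. Hence this group acts on the tuple through a character, which is necessarily trivial. The $\phi_i$ are therefore invariants of positive degree, and they define $\overline{\mathcal P}$ on $\GIT=\operatorname{Proj}\C[R_d]^{SL(n+1)}$. If $\overline\Phi$ is regular at $[X]$, then some $\phi_i$ does not vanish at $[X]$. Thus $X$ is semistable, and $\overline{\mathcal P}$ is regular at its image.
\end{proof}

\end{document}
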